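\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}{\bar\partial}
\newcommand{\BS}{B_{\mathrm{BS}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Adiabatic Limit, Harmonic Spinors, and Bohr--Sommerfeld Fibers}
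\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Spin$^c$ Dirac operators $D^t$ of a prequantized Lagrangian torus fibration as the almost complex structures $J^t$ degenerate to the real polarization. The total space is closed, or non-compact with uniform geometry. We assume that the Nijenhuis tensor of $J^t$ stays bounded. This is a Hessian condition along the fibers, and it holds for integrable families and for families invariant along the fibers. First, we prove a vanishing theorem and a spectral gap at all levels $N\ge1$ at once. We construct an orthonormal basis of $\ker D^t$, indexed by the Bohr--Sommerfeld points, whose members converge to delta-function sections, and we determine the low spectrum up to $O(\sqrt{N/t})$. Neither affine completeness of the base, nor semi-flatness, nor a Ricci bound is needed. Second, we show that a Bohr--Sommerfeld fiber carries approximately holomorphic sections if and only if the Hessian condition holds along it, and that without this condition the spectral gap can fail.
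\end{abstract}

\maketitle

\section{Introduction}

In this paper we identify the Spin$^c$ quantization of a Lagrangian torus fibration with its real quantization in the adiabatic limit, at the level of the Hilbert spaces themselves. All fibrations are non-singular, with compact connected fibers and connected base.

\subsection{Background and motivation}

Let $\pi\colon(M,\omega)\to B$ be a Lagrangian fibration with $\dim M=2n$, let $(L,\nabla^L)$ be a prequantum line bundle, and let $N\ge1$ be an integer, the level. A point $b\in B$ is \emph{Bohr--Sommerfeld} if $L^{\otimes N}$ has a non-zero covariant constant section over $\pi^{-1}(b)$. The real quantization has one basis vector for each point of the set $\BS$ of such points. The Spin$^c$ quantization is the graded kernel of the Dirac operator, with coefficients in $L^{\otimes N}$, of a compatible almost complex structure. For closed $M$ the index of this operator is $\#\BS$ \cite{An,FFY,HKY}.

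For toric and abelian varieties, Baier, Florentino, Mour\~ao and Nunes explained this equality by a degeneration of the complex structure, under which holomorphic sections converge to delta-function sections on the Bohr--Sommerfeld fibers \cite{BFMN,BMN}. Yoshida \cite{Y} took up this approach for fibrations whose base is complete as an affine manifold. He starts from a structure $J$ that is invariant along the fibers and deforms it to a family $J^t$ with shrinking fibers. If $J$ is integrable and the metric on the fibers is constant, he obtains a basis of holomorphic sections that converge to delta-function sections \cite[Theorem~1.1]{Y}. If $J$ is not integrable, he obtains sections $\tilde\vartheta^t_b$ with the same limits and with $\|D^t\tilde\vartheta^t_b\|_{L^2}\to0$ \cite[Theorem~1.2]{Y}. These are in general not harmonic, and in the absence of a spectral gap they do not determine $\ker D^t$.

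Chan and Suen \cite{CS} compared the two quantizations of semi-flat K\"ahler fibrations over compact complete bases by SYZ transforms. The strongest general results known to us are those of Hattori and Yamashita \cite{HY}, which build on \cite{Ha}. For closed $M$ and \emph{asymptotically semiflat} families of complex structures, they prove spectral convergence of the $\db$-Laplacian on $L^{\otimes N}$, and convergence of the quantum Hilbert spaces when $N$ is large enough. For non-integrable families they prove analogous results under a lower Ricci bound. These concern the renormalized Bochner Laplacian of Borthwick and Uribe \cite{BU}, not the Dirac operator.

This leaves three questions. Do the harmonic spinors themselves converge? Do they converge at every level? Which degenerations are allowed?

\subsection{Main theorems}

In action-angle coordinates $(x,y)$, a compatible almost complex structure is a function $Z(x,y)$ with values in the Siegel upper half space. As in \cite{HY}, we consider families with
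\[
tZ^t=A+O(t^{-1}),\qquad \im A>0,
\]
and we call them \emph{adiabatic}. Such a family is \emph{Hessian} if
\begin{equation}\label{H}
\partial_{y_j}A_{kl}=\partial_{y_k}A_{jl}\qquad\text{for all }j,k,l.
\end{equation}
This is the leading term of the integrability equation written in \cite{Ha,HY}. It is equivalent to the boundedness of the Nijenhuis tensor of $J^t$ as $t\to\infty$. It holds for Yoshida's families, for all integrable adiabatic families, and under the hypotheses of \cite{HY}; see Section~\ref{sec:ex}. When $M$ is not compact we ask that the family be \emph{uniform} (Definition~\ref{def}). This is automatic for closed $M$.

Let $D^t$ be the Spin$^c$ Dirac operator of $(M,N\omega,J^t)$ with coefficients in $L^{\otimes N}$. Let $d_B$ be the distance on $B$, and $\delta_b$ a covariant constant unit section over $\pi^{-1}(b)$. Integrals over $M$ are taken with the multiple $d\mu=(Nt)^{n/2}dx\,dy$ of the Liouville measure.

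\begin{Theorem}\label{main}
Let $\{J^t\}$ be a uniform Hessian adiabatic family. There are constants $t_0,c,\kappa,C>0$, independent of $N$, $t$ and $b$, with the following properties.
\begin{enumerate}
\item For $t\ge t_0$ and every $N\ge1$, all elements of the $L^2$-kernel of $D^t$ have even degree, and $D^t$ has no spectrum in $\{0<|\nu|<c\}$. If $M$ is closed, then $\dim\ker D^t=\#\BS$.
\item For $t\ge t_0N$, the space $\ker D^t$ has a complete orthonormal system $\{\Theta^t_b\}_{b\in\BS}$ with
\[
\bigl\|e^{\kappa\sqrt{Nt}\,d_B(b,\pi(\cdot))}\,(\Theta^t_b-\vartheta^t_b)\bigr\|_{L^2}\le C\sqrt{N/t}.
\]
Here $\vartheta^t_b$ is the explicit Gaussian section \eqref{gauss} of $L^{\otimes N}$.
\item Fix $N$ and $b$. For every continuous $L^2$-section $s$ of $L^{\otimes N}$,
\[
\lim_{t\to\infty}\int_M\Bigl\langle s,\frac{\Theta^t_b}{\|\Theta^t_b\|_{L^1}}\Bigr\rangle\,d\mu=c_b\int_{\pi^{-1}(b)}\langle s,\delta_b\rangle\,dy .
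\]
The constant $c_b\ne0$ is given by \eqref{cb}. It equals $1$ for Yoshida's families.
\item As $N/t\to0$, the spectrum of $(D^t)^2$ in any bounded interval lies within $O(\sqrt{N/t})$ of $4\pi\Z_{\ge0}$. The part near $4\pi k$ has total multiplicity
\[
\#\BS\cdot\sum_{q=0}^{\min(k,n)}\binom nq\binom{n-1+k-q}{n-1}.
\]
\end{enumerate}
If $J^t$ is integrable, the $\Theta^t_b$ are holomorphic sections of $L^{\otimes N}$.
\end{Theorem}

For closed $M$, and for non-compact $M$ with uniform geometry, this replaces the approximate solutions of \cite{Y} by a basis of exact ones. It also removes three hypotheses of \cite{Y}: completeness of the base, invariance along the fibers, and constancy of the fiber metric in the integrable case. For integrable families it removes from \cite{HY} the semi-flatness and the restriction to large levels, and it gives a rate. The eigenvalues of the Bochner Laplacian are treated in Corollary~\ref{bochner}. The vanishing theorems of \cite{BU,MM} fix $J$ and require $N$ to be large, whereas in (1) a single $J^t$ works for all $N$. Some uniformity at infinity is necessary (Remark~\ref{nonunif}).

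The second theorem shows that \eqref{H} is the exact condition for the existence of approximately holomorphic sections. Its first part is local and needs no uniformity.

\begin{Theorem}\label{sharp}
\begin{enumerate}
\item Let $\{J^t\}$ be an adiabatic family, fix $N$, and let $b\in\BS$.
\begin{enumerate}
\item If \eqref{H} holds along $\pi^{-1}(b)$, there are sections $s^t$ of $L^{\otimes N}$, supported over any given neighborhood of $b$, with $\|s^t\|_{L^2}=1$ and $\|D^ts^t\|_{L^2}=O(t^{-1/2})$. They converge in the sense of Theorem~\ref{main}\,(3).
\item Otherwise there are a neighborhood $U$ of $b$ and $c>0$ such that, for large $t$, $\|D^ts\|_{L^2}\ge c\|s\|_{L^2}$ for all sections $s$ of $L^{\otimes N}$ compactly supported over $U$.
\end{enumerate}
\item There is an adiabatic family on $T^4$, with $N=1$ and $\#\BS=1$, such that for every $\delta>0$ the number of eigenvalues of $D^t$ in $[-\delta,\delta]$ tends to infinity.
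\end{enumerate}
\end{Theorem}

We do not determine the kernel itself for non-Hessian families.

Let us explain the idea. After rescaling, the coefficients of $D^t$ oscillate rapidly along the fibers, and the curvature is unbounded. Condition \eqref{H} says that the one-forms $\sum_kA_{jk}dy_k$ on each fiber are closed. This has two consequences. First, there is a non-unitary frame of the spinor bundle in which the zeroth order part of $D^t$ is small and the vertical part is a de Rham operator. Second, the mean of a product of closed forms on a torus is the product of their means. So $D^t$ averages to the Dirac operator of a constant complex structure.

Several tools are borrowed. The use of the vertical de Rham operator as the potential in a Witten deformation \cite{Wi} is due to Fujita, Furuta and Yoshida \cite{FFY}, and it also underlies \cite{HY}. The Gaussian sections follow \cite{Y}, and the limiting oscillator in degree zero is that of \cite{Ha,HY}. The correctors are the usual ones of periodic homogenization \cite{BLP}. The weighted estimates use the method of Combes and Thomas \cite{CT}, and the orthonormalization is that of multiple well problems \cite{HS}.

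Section~\ref{sec:fam} introduces adiabatic families and computes $D^t$ locally. Section~\ref{sec:est} contains the basic estimates and the vanishing theorem. The proof of Theorem~\ref{main} is completed in Section~\ref{sec:hess}, and Theorem~\ref{sharp} is proved in Section~\ref{sec:non}.

\subsection{Notations}

We write $\ii=\sqrt{-1}$, $T^n=\R^n/\Z^n$ and $\Lambda=\wedge^\bullet\C^n$. On $\Lambda$, $\varepsilon_j$ and $\iota_j$ are the exterior multiplication and the contraction by the $j$th basis vector, so $\varepsilon_j\iota_k+\iota_k\varepsilon_j=\delta_{jk}$. A positive definite real matrix $G$ defines a Hermitian product on $\C^n$, hence a product $\langle\,,\rangle_G$ on $\Lambda$. The entries of $G^{-1}$ are $G^{jk}$. The mean of a function $a$ on $T^n$ is $\av a$, and $\|\cdot\|$ is the $L^2$-norm. Throughout,
\[
h=\sqrt{N/t},\qquad \lambda=1/\sqrt{Nt},\qquad\text{so that}\quad h\lambda=1/t,\quad\lambda\le h .
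\]
Constants $C,c>0$ and the constants in $O(\cdot)$ depend only on $n$, on the number $K$ of Definition~\ref{def}, and on the energy bounds $E$, $E'$ where these occur.

\section{Adiabatic families of almost complex structures}\label{sec:fam}

\subsection{Definitions}

Every point of $B$ has a neighborhood $U$ over which $M$ is $x(U)\times T^n$ with $x(U)\subset\R^n$, the bundle $L$ is trivial, and
\[
\omega=\sum_jdx_j\wedge dy_j,\qquad\nabla^L=d-2\pi\ii\,x\cdot dy .
\]
This is the enhanced Arnol'd--Liouville theorem of \cite{HKY}. We call such an identification a \emph{chart}. In a chart, $\BS$ is given by $Nx\in\Z^n$. A compatible almost complex structure corresponds to a symmetric complex matrix function $Z(x,y)$ with $\im Z>0$: the bundle $T^{0,1}M$ is spanned by the fields $\partial_{y_j}+\sum_k\bar Z_{jk}\partial_{x_k}$. This is the function $Z$ of \cite{Y}.

\begin{Definition}\label{def}
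A family $\{J^t\}_{t\ge1}$ of compatible almost complex structures is \emph{adiabatic} if every point of $B$ lies in a chart in which $A^t:=tZ^t$ satisfies
\begin{equation}\label{adi}
\im A\ge K^{-1},\quad\im A^t\ge K^{-1},\quad\|A\|_{C^1}\le K,\quad\|A^t-A\|_{C^1}\le K/t
\end{equation}
for a smooth matrix function $A$ and a constant $K\ge1$. The family is \emph{Hessian} if \eqref{H} holds everywhere.

It is \emph{uniform} if there are a single $K$ and a Riemannian metric $g_B$ on $B$ with the following property. Each $p\in B$ has a chart $U_p$ satisfying \eqref{adi}, such that $x(U_p)$ is the ball of radius $1/K$ about $x(p)$ and $K^{-2}|dx|^2\le g_B\le K^2|dx|^2$ on $U_p$.
\end{Definition}

If $B$ is compact, every adiabatic family is uniform. In the uniform case $U_p$ contains the $g_B$-ball of radius $K^{-2}$ about $p$. So $g_B$ is complete, and balls of radius $r\le K^{-2}$ have volume comparable to $r^n$. The usual argument with maximal separated sets gives two consequences. Balls of any radius $R$ have volume at most $CR^ne^{CR}$. For each small $r$ there are Lipschitz functions $\eta_\alpha$ on $B$, supported in balls of radius $r$, with
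\begin{equation}\label{pou}
\sum_\alpha\eta_\alpha^2=1,\qquad\sum_\alpha|d\eta_\alpha|^2_{g_B}\le Cr^{-2}.
\end{equation}

Put $g^t=\omega(\cdot,J^t\cdot)$. A \emph{spinor} is a section of $\wedge^\bullet(T^*M)^{0,1}\otimes L^{\otimes N}$, and we measure spinors with the metric $Ng^t$. Let $\db$ be the part of the exterior covariant derivative that maps $(0,q)$-forms to $(0,q+1)$-forms. Since $d\omega=0$, the Spin$^c$ Dirac operator is \cite{Ga}
\[
D=D^t=\sqrt2\,(\db+\db^*).
\]
For a real function $\varphi$, the commutator $[D,\varphi]$ is Clifford multiplication by $d\varphi$, of norm $|d\varphi|_{Ng^t}$. For a compactly supported section $s$ of $L^{\otimes N}$, Stokes' theorem gives the standard identity
\begin{equation}\label{bk}
\|Ds\|^2=\|\nabla^{L^{\otimes N}}s\|^2-2\pi n\|s\|^2 .
\end{equation}

\subsection{The Dirac operator in rescaled coordinates}

Fix a chart and $m\in\Z^n$. Trivialize $L^{\otimes N}$ by the section $e^{2\pi\ii m\cdot y}$, and put
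\[
u=\lambda^{-1}(x-m/N),\qquad v=hy .
\]
In the chart at a point $b\in\BS$ we always take $m=Nx(b)$, and $\delta_b$ is the restriction of the trivializing section. Then $N\omega=\sum du_j\wedge dv_j$, $d\mu=du\,dy$, and the connection is $d-2\pi\ii\,u\cdot dv$. The bundle $T^{0,1}M$ is spanned by the conjugates $\bar V_j$ of
\[
V_j=\partial_{v_j}+\sum_kA^t_{jk}\partial_{u_k}.
\]
By \eqref{adi}, $Ng^t$ is uniformly equivalent to the Euclidean metric in $(u,v)$. In the uniform case it follows that $|d(\varphi\circ\pi)|_{Ng^t}\le C\lambda|d\varphi|_{g_B}$. Hence $Ng^t$ is complete, and $D$ is essentially self-adjoint on compactly supported smooth spinors \cite{Ch}.

Put $\mathcal C_{jkl}=\partial_{y_j}A_{kl}-\partial_{y_k}A_{jl}$. We have $\partial_uA^t=O(\lambda)$ and $\partial_v(A^t-A)=O(h^{-1}t^{-1})=O(\lambda)$. Therefore
\begin{equation}\label{brk}
\bar V_jA^t_{kl}-\bar V_kA^t_{jl}=h^{-1}\mathcal C_{jkl}+O(\lambda),\qquad
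[\bar V_j,\bar V_k]=\sum_l\bigl(h^{-1}\bar{\mathcal C}_{jkl}+O(\lambda)\bigr)\partial_{u_l}.
\end{equation}

Let $G=\im A^t$. Define $(0,1)$-forms $\theta^j$ by $\theta^j(\bar V_k)=\sqrt2\,\delta_{jk}$, and put
\[
f_j=\sum_kG_{jk}\theta^k=\frac{\ii}{\sqrt2}\Bigl(du_j-\sum_kA^t_{jk}dv_k\Bigr).
\]
Since $Ng^t(\bar V_j,V_k)=2G_{jk}$, we have $\langle f_j,f_k\rangle=G_{jk}$. The products $\theta^I$ and $f_J$ form dual frames: $\langle\theta^I,f_J\rangle=\delta_{IJ}$.

We always identify a spinor $\psi=\sum\psi_Jf_J$ with the $\Lambda$-valued function $(\psi_J)$, and derivatives act on these coefficients. Its pointwise norm is that of $\langle\,,\rangle_G$, which is uniformly equivalent to the standard one. Put
\[
\nabla_j=h^{-1}\partial_{y_j}-2\pi\ii u_j,\qquad|\nabla\psi|^2=\sum_j\bigl(|\partial_{u_j}\psi|^2+|\nabla_j\psi|^2\bigr).
\]
If $\psi=\sum_{l\in\Z^n}\psi_l(u)e^{2\pi\ii l\cdot y}$, then in the standard norm
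\begin{equation}\label{fourier}
\sum_j\int_{T^n}|\nabla_j\psi|^2dy=4\pi^2\sum_l|h^{-1}l-u|^2\,|\psi_l(u)|^2 .
\end{equation}

For a function $a$ with values in the Siegel upper half space, define
\[
\DD[a]=\sum_{j,k}(\im a)^{jk}\varepsilon_k\Bigl(\nabla_j+\sum_l\bar a_{jl}\partial_{u_l}\Bigr)-\sum_j\iota_j\Bigl(\nabla_j+\sum_la_{jl}\partial_{u_l}\Bigr).
\]
For $a,a'$ in a compact set, $|\DD[a]\psi-\DD[a']\psi|\le C|a-a'|\,|\nabla\psi|$.

\begin{Lemma}\label{local}
For a Hessian family, $D-\DD[A^t]$ is an endomorphism of norm $O(\lambda)$. It vanishes if $A^t$ is independent of $x$ and itself satisfies \eqref{H}. On spinors of degree zero, $D=\DD[A^t]$ for every family.
\end{Lemma}

\begin{proof}
On sections, $\sqrt2\,\db s=\sum\theta^j\nabla_{\bar V_j}s$, and $\theta^j=\sum G^{jk}f_k$. This gives the last statement. The formula for $f_j$ gives
\begin{equation}\label{dbf}
\sqrt2\,\db f_j=-\frac{\ii}2\sum_{k,l}\bar V_l(A^t_{jk})\,\theta^l\wedge\theta^k .
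\end{equation}
This is $O(\lambda)$ by \eqref{brk}. So $\sqrt2\,\db$ equals the first sum in $\DD[A^t]$ up to $O(\lambda)$.

To compute the adjoint we use the other frame. We have $\db\theta^j(\bar V_k,\bar V_l)=-\theta^j([\bar V_k,\bar V_l])=O(\lambda)$. Hence, for $\phi=\sum\phi_I\theta^I$,
\[
\sqrt2\,\db\phi=\sum_{j,I}(\nabla_{\bar V_j}\phi_I)\,\theta^j\wedge\theta^I+O(\lambda)\phi .
\]
Pair this with $\psi=\sum\psi_Jf_J$ and integrate by parts. The frames are dual, and $\operatorname{div}V_j=\sum_k\partial_{u_k}A^t_{jk}=O(\lambda)$. Thus $\sqrt2\,\db^*=-\sum\iota_j\nabla_{V_j}+O(\lambda)$. All the error terms vanish under the hypothesis of the second statement.
\end{proof}

\subsection{Examples}\label{sec:ex}

Take $N=1$ in \eqref{brk}. Up to a constant, the Nijenhuis tensor $\mathcal N^t$ of $J^t$ sends $(\bar V_j,\bar V_k)$ to the $(1,0)$-part of their bracket. Since $V_j-\bar V_j=2\ii\sum G_{jl}\partial_{u_l}$, the $(1,0)$-parts of the $\partial_{u_l}$ form a uniformly non-degenerate frame. Hence, pointwise,
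\begin{equation}\label{nij}
c\,t^{1/2}|\mathcal C|-Ct^{-1/2}\le|\mathcal N^t|_{g^t}\le Ct^{1/2}|\mathcal C|+Ct^{-1/2}.
\end{equation}
So \eqref{H} holds at a point if and only if $\mathcal N^t$ stays bounded there. In particular it does not depend on the chart.

\begin{Example}
By \eqref{nij}, every adiabatic family of integrable structures is Hessian. So is every adiabatic family with $n=1$. Semi-flatness in the sense of \cite{HY} means that $\im A$ is independent of $y$, which need not hold even on $T^2$.
\end{Example}

\begin{Example}
Let $J$ be any compatible almost complex structure, and put $\Omega=\bar Z^{-1}$. Yoshida's deformation \cite[Section~4.3]{Y} replaces $\Omega$ by $\re\Omega+\ii t\im\Omega$. It is adiabatic with $A=\ii(\im\Omega)^{-1}$, and $(\im\Omega)^{-1}$ is the matrix of $\omega(\cdot,J\cdot)$ on the fibers. So it is Hessian exactly when each fiber metric is locally the Hessian of a function of the angle coordinates. This includes every $J$ that is invariant along the fibers.
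\end{Example}

\begin{Example}
Let $M$ be closed. By Blair's formula \cite{Bl}, the total scalar curvature of $g^t$ is a symplectic invariant minus a positive multiple of $\int_M|\mathcal N^t|^2$. If the Ricci curvature, or only the scalar curvature, is bounded below, then $\int_M|\mathcal N^t|^2$ is bounded. By \eqref{nij} the family is Hessian. This covers the non-integrable families of \cite{HY}.
\end{Example}

\begin{Remark}\label{nonunif}
On $\R\times T^1$ take $Z^t=\ii t^{-1}(1+x^2)^2$. The Fourier coefficients of a holomorphic section satisfy $s_l'=2\pi t(l-Nx)(1+x^2)^{-2}s_l$. A non-zero solution has non-zero limits at $\pm\infty$. So there is no non-zero holomorphic $L^2$-section for any $t$, and uniformity cannot simply be dropped from Theorem~\ref{main}.
\end{Remark}

\section{A priori estimates and the vanishing theorem}\label{sec:est}

In this section and the next, $\{J^t\}$ is a uniform Hessian adiabatic family.

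\subsection{The operator along a fiber}

Let $a(y)=A(x^0,y)$ for a point $x^0$ of a chart, and now let $G=\im a$. By \eqref{H}, the one-forms $\sum_ka_{jk}dy_k$ and $\gamma_j=\sum_kG_{jk}dy_k$ on $T^n$ are closed. We identify a $\Lambda$-valued function $w$ on $T^n$ with the differential form $\sum w_J\gamma_J$. We call $w$ \emph{constant} if the $w_J$ are constant. The \emph{mean} of a form is obtained by averaging its coefficients in the frame $dy_I$.

We use the product $\int\langle\,,\rangle_G\,dy$ and denote adjoints by $\dagger$. The frames $dy_I$ and $\gamma_J$ are dual, and the $\gamma_J$ are closed. Hence
\[
dy_j\wedge{}=\sum_kG^{jk}\varepsilon_k,\qquad(dy_j\wedge{})^\dagger=\iota_j,\qquad d=\sum_{j,k}G^{jk}\varepsilon_k\partial_{y_j},\qquad d^\dagger=-\sum_j\iota_j\partial_{y_j}.
\]
Therefore
\begin{equation}\label{split}
\DD[a]=h^{-1}D_V+D_H,\qquad D_V=d+d^\dagger,
\end{equation}
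where $D_H$ is a combination of the $\partial_{u_l}$ and $u_l$ with coefficients depending on $y$.

\begin{Lemma}\label{average}
\begin{enumerate}
\item A form is orthogonal to the constants if and only if its mean is zero. On constants, the inner product is $\langle\,,\rangle_{\av G}$.
\item If $f$ is a $\Lambda$-valued function of $u$ alone, then $D_Hf-\DD[\av a]f$ is orthogonal to the constants for each $u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The product of $w$ with $\gamma_J$ is the average of the $dy_J$-coefficient of $w$. This gives the first claim. The mean of a closed form represents its cohomology class, so the mean is multiplicative on closed forms. Applied to $\gamma_J$, this gives the second claim of (1).

Let $\beta=\sum\beta_jdy_j$ be closed. By multiplicativity, $\beta\wedge\gamma_J$ has the same mean as the constant $\sum\av{\beta_j}\av G^{jk}\varepsilon_k\gamma_J$. So the compression of $\beta\wedge{}$ to the constants is $\sum\av{\beta_j}\av G^{jk}\varepsilon_k$. By (1), the compression of $(\beta\wedge{})^\dagger$ is its adjoint for $\langle\,,\rangle_{\av G}$, namely $\sum\av{\bar\beta_j}\iota_j$. The coefficients of $D_H$ are multiples of operators of these two kinds, with $\beta=dy_l$ or $\beta=\sum_j\bar a_{jl}dy_j$. This proves (2).
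\end{proof}

For $\xi,\zeta\in\R^n$, consider the closed form $\beta=2\pi\ii(\xi+\bar a\zeta)\cdot dy$. Put $d_\beta=d+\beta\wedge{}$ and $P_{\xi,\zeta}=d_\beta+d_\beta^\dagger$.

\begin{Lemma}\label{fiber}
\begin{enumerate}
\item The kernel of $D_V$ consists of the constants. On its orthogonal complement, $\|w\|+\|\partial_yw\|\le C\|D_Vw\|$.
\item For all $\xi,\zeta\in\R^n$ and all $w$,
\[
\|(\partial_y+2\pi\ii\xi)w\|+|\zeta|\,\|w\|\le C\|P_{\xi,\zeta}w\| .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
After multiplying $w$ by a character, we may assume $\xi\in[-\frac12,\frac12]^n$.

Suppose first that $a$ is constant. On the Fourier mode $l$, the operator $d_\beta$ is multiplication by
\[
\beta_l=2\pi\ii(l+\xi+\bar a\zeta)\cdot dy,\qquad|\beta_l|\ge c(|l+\xi|+|\zeta|)\ge c(|\xi|+|\zeta|),
\]
where we used $\im a\ge K^{-1}$ and $|a|\le C$. On this mode $P_{\xi,\zeta}^2=|\beta_l|^2$. For general $a$, take a partition of unity on $T^n$ subordinate to balls on which $a$ is nearly constant, and freeze the coefficients. We get the elliptic estimate
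\begin{equation}\label{ell}
\|\partial_yw\|+|\zeta|\,\|w\|\le C\bigl(\|P_{\xi,\zeta}w\|+\|w\|\bigr).
\end{equation}
This proves (2) when $|\zeta|\ge R$, for some $R=R(n,K)$.

Let $|\zeta|\le R$ and $(\xi,\zeta)\ne0$. Write $\beta=\beta^0+dp$, where $\beta^0$ is the mean of $\beta$ and $|p|\le C$. Then $d_\beta=e^{-p}d_{\beta^0}e^p$. Expand the $dy_I$-coefficients in Fourier series, and form $\beta_l$ with $\av a$ in place of $a$. On the mode $l$, let $Q_0$ be the Euclidean contraction with $\bar\beta_l/|\beta_l|^2$. Then $Q=e^{-p}Q_0e^p$ satisfies
\[
d_\beta Q+Qd_\beta=1,\qquad\|Q\|\le C/(|\xi|+|\zeta|).
\]
Hence $\|w\|^2=(Qw,d_\beta^\dagger w)+(Qd_\beta w,w)$. Since $d_\beta^2=0$, we have $\|P_{\xi,\zeta}w\|^2=\|d_\beta w\|^2+\|d_\beta^\dagger w\|^2$. It follows that
\begin{equation}\label{low}
(|\xi|+|\zeta|)\|w\|\le C\|P_{\xi,\zeta}w\| .
\end{equation}

For $\xi=\zeta=0$, the same argument on the modes $l\ne0$ gives $\|w\|\le C\|D_Vw\|$ for $w$ of mean zero. Constants are killed by $D_V$. With \eqref{ell} and Lemma~\ref{average}\,(1), this proves (1).

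Subtracting a constant from $w$, we see that $\|\partial_yw\|\le C\|D_Vw\|$ for every $w$. Finally $\|D_Vw\|\le\|P_{\xi,\zeta}w\|+C(|\xi|+|\zeta|)\|w\|$, so (2) follows from \eqref{low}.
\end{proof}

\subsection{An elliptic estimate}

The curvature term in the Lichnerowicz formula can be of order $h^{-2}$. The following estimate takes the place of that formula.

\begin{Proposition}\label{coercive}
There is $t_0$ such that, for $t\ge t_0$, all $N$, and all $\psi$ compactly supported over a chart $U_p$,
\[
\|\nabla\psi\|\le C\bigl(\|D\psi\|+\|\psi\|\bigr).
\]
\end{Proposition}

\begin{proof}
Suppose first that $\psi$ is supported in $|u-u^0|\le1$, where $u^0$ corresponds to a point $x^0$ of the chart. Put $a=A(x^0,\cdot)$. Let $\DD^0$ and $\nabla^0$ be obtained from $\DD[a]$ and $\nabla$ by replacing the multiplication operators $u_j$ by the numbers $u^0_j$. This changes $\DD[a]\psi$ and $\nabla\psi$ by $O(|\psi|)$.

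Under the Fourier transform in $u$, with dual variable $\sigma$, the operator $\DD^0$ becomes $h^{-1}P_{\xi,\zeta}$ with $\xi=-hu^0$ and $\zeta=h\sigma$. Lemma~\ref{fiber}\,(2) and Plancherel's theorem give $\|\nabla^0\psi\|\le C\|\DD^0\psi\|$. Thus
\[
\|\nabla\psi\|\le C\bigl(\|\DD[a]\psi\|+\|\psi\|\bigr).
\]
On the support of $\psi$ we have $|A^t-a|\le C(\lambda+t^{-1})\le Ct^{-1/2}$. By Lemma~\ref{local},
\[
\|D\psi-\DD[a]\psi\|\le Ct^{-1/2}\bigl(\|\nabla\psi\|+\|\psi\|\bigr).
\]
For large $t$ the gradient term is absorbed.

For general $\psi$, take functions of $u$ whose squares sum to $1$, with supports of diameter at most $1$, bounded gradients and bounded overlap. Apply the above to their products with $\psi$, and sum the squares.
\end{proof}

\subsection{The vanishing theorem}

We use the following form of H\"ormander's theorem \cite[Chapter~VIII, Theorem~4.5]{De}. Let $(X,\omega_X)$ be a complete K\"ahler manifold of dimension $n$, with a Hermitian holomorphic line bundle whose curvature $F$ satisfies $\ii F=2\pi\omega_X$. Then, for $q\ge1$, every $\db$-closed square integrable $(n,q)$-form $\phi$ with values in this bundle can be written as $\db\phi'$ with $\|\phi'\|\le C_n\|\phi\|$.

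\begin{Theorem}\label{vanish}
There are $t_0,c>0$ such that, for $t\ge t_0$ and all $N\ge1$,
\[
\|D\psi\|\ge c\|\psi\|
\]
for every compactly supported spinor $\psi$ whose component of degree zero vanishes.
\end{Theorem}

\begin{proof}
Let $a=A(x(p),\cdot)$, and let $X=\R^n\times(\R^n/h\Z^n)$ carry $\sum du_j\wedge dv_j$ and the almost complex structure defined by $a$. The $(1,0)$-forms $du_j-\sum\bar a_{jk}dv_k$ are closed by \eqref{H}. So $X$ is a complete K\"ahler manifold. Their product $\Upsilon$ is a holomorphic $n$-form with $c\le|\Upsilon|\le C$. By Lemma~\ref{local}, $\DD[a]$ is the Dirac operator of $X$.

Multiplication by $\Upsilon$ identifies $(0,q)$-forms with $(n,q)$-forms. It commutes with $\db$ up to sign, and it changes norms by bounded factors. Hence H\"ormander's theorem holds on $X$ for $(0,q)$-forms with $q\ge1$, with a constant independent of $h$.

Let $\psi$ be compactly supported of degree $q\ge1$. Write $\psi=\psi'+\psi''$, with $\psi'$ in the $L^2$-kernel of $\db$ and $\psi''$ orthogonal to it. Solving $\db\phi=\psi'$ gives
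\[
\|\psi'\|^2=(\db^*\psi,\phi)\le C\|\db^*\psi\|\,\|\psi'\| .
\]
Solving $\db\phi=\db\psi$ gives $\|\psi''\|\le\|\phi\|\le C\|\db\psi\|$. Since $\DD[a]^2$ preserves degrees, we conclude that $\|\DD[a]\psi\|\ge c\|\psi\|$ whenever $\psi$ has no component of degree zero.

Now let such a $\psi$ be supported over the ball of radius $r$ about $p$. By Lemma~\ref{local} and Proposition~\ref{coercive},
\[
\|D\psi-\DD[a]\psi\|\le C(r+t^{-1/2})\bigl(\|D\psi\|+\|\psi\|\bigr).
\]
Fix $r$ small. Then $\|D\psi\|\ge c\|\psi\|$ for large $t$. For general $\psi$, use \eqref{pou}:
\[
c^2\|\psi\|^2\le\sum_\alpha\|D(\eta_\alpha\psi)\|^2\le2\|D\psi\|^2+C\lambda^2r^{-2}\|\psi\|^2 .
\]
Since $\lambda^2\le1/t$, the last term is absorbed for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(1) and of the last assertion]
By Theorem~\ref{vanish}, $D^2\ge c^2$ on odd spinors. The even and odd parts of $D^2$ have the same non-zero spectrum. This gives the vanishing and the gap. For closed $M$, the dimension of $\ker D$ is therefore the index, which is $\#\BS$ \cite{An,FFY,HKY}.

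If $J^t$ is integrable, then $D^2$ preserves degrees, and by completeness each homogeneous component of an element of $\ker D$ lies in $\ker D$. The components of positive degree vanish, by Theorem~\ref{vanish} and a cut-off argument.
\end{proof}

\section{The Hessian case}\label{sec:hess}

From now on $h$ is small. In particular $t=N/h^2\ge t_0$.

\subsection{The limit operator}

For $b\in\BS$, use the chart $U_b$ and put
\[
a_b=A(x(b),\cdot),\qquad G_b=\im\av{a_b},\qquad\Omega_b=\av{\bar a_b}^{-1}.
\]
Then $\im\Omega_b\ge c$. Let $\HH_b=L^2(\R^n,\Lambda)$, with the product $\langle\,,\rangle_{G_b}$ on $\Lambda$. Let $D_b$ be $\DD[\av{a_b}]$ acting on functions of $u$. Thus
\[
D_b=\sum_{j,k}G_b^{jk}\varepsilon_k\alpha_j+\sum_j\iota_j\alpha_j^*,\qquad\alpha_j=\sum_l\av{\bar a_b}_{jl}\partial_{u_l}-2\pi\ii u_j .
\]
We have $[\alpha_j,\alpha_k]=0$ and $[\alpha_j,\alpha_k^*]=4\pi(G_b)_{jk}$. Hence
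\[
D_b^2=\sum_{j,k}G_b^{jk}\alpha_k^*\alpha_j+4\pi\deg .
\]
This is a harmonic oscillator. Its kernel is spanned by the function $\phi_b=e^{\pi\ii\,u\cdot\Omega_bu}$. Its eigenspace for $4\pi k$ is spanned by the elements $\alpha^*_{j_1}\cdots\alpha^*_{j_{k-q}}\phi_b\otimes e$ with $e\in\wedge^q\C^n$. The dimension of this space is the sum in Theorem~\ref{main}\,(4).

Put $\HH=\bigoplus_b\HH_b$, $D_\infty=\bigoplus_bD_b$ and $\Sigma=\{\pm\sqrt{4\pi k}\mid k\in\Z_{\ge0}\}$. Let $\FF_E$ be the spectral subspace of $D_\infty$ for $[-E,E]$. The matrices $\av{a_b}$ range over a compact set. So an element $f\in\FF_E\cap\HH_b$ and its derivatives of order at most $2$ are bounded by $Ce^{-c|u|^2}\|f\|$.

\subsection{Approximate eigenspinors}

Let $r_1=1/(8K^3)$. Fix a smooth function $0\le\chi\le1$ on $\R^n$ that equals $1$ on the ball of radius $r_1$ and is supported in the ball of radius $2r_1$. Put $\chi_b=\chi(hu)=\chi(N(x-x(b)))$ on $U_b$.

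The supports of the $\chi_b$ are disjoint. Indeed, if those of $b$ and $b'$ meet, then $b'\in U_b$ and $|x(b')-x(b)|\le4K^2r_1/N<1/N$, so $b'=b$. Define a uniformly bounded map from $\HH$ to $L^2$-spinors by
\[
Sf=\sum_b\chi_bf_b .
\]
It preserves degrees. The Gaussian section in Theorem~\ref{main} is
\begin{equation}\label{gauss}
\vartheta^t_b=\frac{S\phi_b}{\|S\phi_b\|},\qquad
S\phi_b=\chi_b\,e^{\pi\ii Nt\,(x-x(b))\cdot\Omega_b(x-x(b))}\,e^{2\pi\ii Nx(b)\cdot y},
\end{equation}
where the last expression is in the original trivialization of $L^{\otimes N}$.

We add a corrector. Apply \eqref{split} with $a=a_b$. For $f\in\FF_E\cap\HH_b$, Lemmas~\ref{average}\,(2) and~\ref{fiber}\,(1) show that there is a unique $f^1(u,y)$, of mean zero in $y$, with
\begin{equation}\label{corr}
D_Vf^1=D_bf-D_Hf .
\end{equation}
For each $u$, the $L^2(T^n)$-norms of $f^1$, $\partial_yf^1$ and $\partial_uf^1$ are at most $Ce^{-c|u|^2}\|f\|$. If $f$ has degree zero, the right side of \eqref{corr} is a closed one-form of mean zero. It is then exact, so $f^1$ has degree zero too. On $\FF_E$ put
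\[
\tilde Sf=\sum_b\chi_b(f_b+hf^1_b).
\]

\begin{Lemma}\label{quasi}
For $f\in\FF_E\cap\HH_b$ we have $\bigl|\|Sf\|^2-\|f\|^2\bigr|\le Ch\|f\|^2$ and
\[
\bigl\|e^{|u|}(\tilde S-S)f\bigr\|+\bigl\|e^{|u|}(D\tilde S-SD_\infty)f\bigr\|\le Ch\|f\| .
\]
Without the weight, the same estimates hold for all $f\in\FF_E$.
\end{Lemma}

\begin{proof}
On $U_b$ we have $|A^t-a_b|\le Ch(1+|u|)$, $1-\chi_b^2\le Ch|u|$ and $|\partial_u\chi_b|\le Ch$. The first estimate follows from Lemma~\ref{average}\,(1), and the bound on $(\tilde S-S)f$ follows from that on $f^1$. By \eqref{split} and \eqref{corr},
\[
\DD[a_b](f+hf^1)=D_bf+hD_Hf^1 .
\]
By Lemma~\ref{local}, $|D\psi-\DD[a_b]\psi|\le Ch(1+|u|)(|\nabla\psi|+|\psi|)$. For $\psi=f+hf^1$, the $L^2(T^n)$-norms of $\psi$, $\nabla\psi$ and $D_Hf^1$ are at most $Ce^{-c|u|^2}\|f\|$. This gives the remaining estimate. The last statement holds because the supports are disjoint.
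\end{proof}

The next lemma shows that these spinors account for all spinors of low energy.

\begin{Lemma}\label{complete}
For each $E$ there is $E'$ with the following property for small $h$. If $\|\psi\|=1$ and $\|D\psi\|\le E$, then $\|\psi-Sf\|\le\frac12$ for some $f\in\FF_{E'}$.
\end{Lemma}

\begin{proof}
By density we may assume that $\psi$ is smooth and compactly supported, after increasing $E$ slightly and proving the bound with $\frac14$. The constants in this proof do not depend on $E'$.

Take the partition \eqref{pou} with a fixed $r\le1/(2K^2)$, and on the support of each $\eta_\alpha$ use the chart at the center of its ball. By Proposition~\ref{coercive}, $\sum\|\nabla(\eta_\alpha\psi)\|^2\le C$. A point at which no $\chi_b$ equals $1$ has distance at least $r_1/(KN)$ from $\BS$. At such a point $\dist(Nx,\Z^n)\ge r_1/K^2$, that is, $\dist(u,h^{-1}\Z^n)\ge c/h$. So \eqref{fourier} gives
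\[
\Bigl\|\psi-\sum_b\chi_b\psi\Bigr\|\le Ch .
\]

Proposition~\ref{coercive} also gives $\sum_b\|\nabla(\chi_b\psi)\|^2\le C$. Let $\psi_b(u)$ be the zeroth Fourier coefficient of $\chi_b\psi$. On the support of $\chi_b$ we have $|hu|\le\frac14$, so \eqref{fourier} gives
\[
\sum_b\|\chi_b\psi-\psi_b\|^2\le Ch^2,\qquad\sum_b\bigl(\|\partial_u\psi_b\|^2+\|\,|u|\psi_b\|^2\bigr)\le C .
\]
Thus $\Psi=(\psi_b)\in\HH$ satisfies $\|D_\infty\Psi\|\le C$. Since $1-\chi_b\le Ch|u|$, we also get $\|\psi-S\Psi\|\le Ch$.

Let $f$ be the projection of $\Psi$ to $\FF_{E'}$. Then $\|\Psi-f\|\le C/E'$, and so $\|\psi-Sf\|\le C(h+1/E')$.
\end{proof}

\subsection{The low spectrum}

For $\nu\in\Sigma$, let $\delta_\nu$ be one third of the distance from $\nu$ to the rest of $\Sigma$. Let $P_\nu$ be the spectral projection of $D$ for $[\nu-\delta_\nu,\nu+\delta_\nu]$.

\begin{Theorem}\label{spec}
Fix $E$. For small $h$ the following hold.
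\begin{enumerate}
\item The spectrum of $D$ in $[-E,E]$ lies within $Ch$ of $\Sigma$.
\item Let $\nu\in\Sigma$ with $|\nu|+\delta_\nu\le E$. Then $\|(1-P_\nu)Sf\|\le Ch\|f\|$ for $f\in\ker(D_\infty-\nu)$, and $P_\nu S$ is an isomorphism from $\ker(D_\infty-\nu)$ onto the range of $P_\nu$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take $E'\ge E$ as in Lemma~\ref{complete}. Let $D_\infty f=\nu f$ with $|\nu|\le E'$. Lemma~\ref{quasi} gives $\|(D-\nu)\tilde Sf\|\le Ch\|f\|$. So if a Borel set $I$ has distance at least $\delta$ from $\nu$, then
\begin{equation}\label{off}
\|1_I(D)Sf\|\le Ch(1+\delta^{-1})\|f\| .
\end{equation}
Next, let $\psi$ be a unit vector in the spectral subspace of $D$ for $[-E,E]$. By Lemmas~\ref{complete} and~\ref{quasi},
\begin{equation}\label{on}
|(\psi,Sf)|\ge\tfrac12\quad\text{for some }f\in\FF_{E'}\text{ with }\|f\|\le2 .
\end{equation}
Note that $D_\infty$ has only finitely many distinct eigenvalues on $\FF_{E'}$.

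For (1), let $I$ be the set of points of $[-E,E]$ at distance at least $C_1h$ from $\Sigma$. For a unit vector in the range of $1_I(D)$, the estimates \eqref{off} and \eqref{on} give $\frac12\le C(h+C_1^{-1})$. This is false for large $C_1$ and small $h$. So $1_I(D)=0$.

The estimate in (2) is a case of \eqref{off}. It shows that $P_\nu S$ is bounded below on $\ker(D_\infty-\nu)$, so it is injective with closed range. Let $\psi$ be a unit vector in the range of $P_\nu$ that is orthogonal to the range of this map. Then $(\psi,Sf)=0$ for $f\in\ker(D_\infty-\nu)$. On the other eigenspaces in $\FF_{E'}$ we have $|(\psi,Sf)|\le Ch\|f\|$, by \eqref{off}. This contradicts \eqref{on}.
\end{proof}

This proves Theorem~\ref{main}\,(4). It also determines the eigenvalues of the Laplacian considered in \cite{BU,HY}.

\begin{Corollary}\label{bochner}
Let $M$ be closed and fix $N$. Let $\Delta^t$ be the connection Laplacian of $L^{\otimes N}$ for the metric $Ng^t$, minus $2\pi n$. For each $j$, the $j$th eigenvalue of $\Delta^t$ differs by $O(t^{-1/2})$ from the $j$th eigenvalue of $D_\infty^2$ in degree zero.
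\end{Corollary}

\begin{proof}
By \eqref{bk}, $(\Delta^ts,s)=\|Ds\|^2$. The map $\tilde S$ preserves degree zero, so Lemma~\ref{quasi} and the min-max principle give the upper bounds.

For the lower bounds, let $s$ be a unit section orthogonal to $Sf$ for all eigenvectors $f$ of $D_\infty^2$ of degree zero with eigenvalue less than $4\pi k$. Since $S$ preserves degrees, $s$ is orthogonal to $S\ker(D_\infty-\nu)$ whenever $\nu^2<4\pi k$. For these $\nu$, Theorem~\ref{spec}\,(2) gives $\|P_\nu s\|\le Ch$. By Theorem~\ref{spec}\,(1), $\|Ds\|^2\ge4\pi k-Ch$. The min-max principle completes the proof.
\end{proof}

\subsection{The basis of harmonic spinors}

\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
We have $\sqrt{4\pi}>3$. By Theorem~\ref{main}\,(1) and Theorem~\ref{spec}\,(1), for small $h$ the only possible spectrum of $D$ in $(-3,3)$ is $0$. So $P:=P_0$ is the projection onto $\ker D$.

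Define maps from $\ell^2(\BS)$, with standard basis $\{e_b\}$, to $L^2$-spinors by
\[
Te_b=\vartheta^t_b,\qquad\tilde Te_b=\tilde S\phi_b/\|S\phi_b\| .
\]
Then $T$ is an isometry. By Theorem~\ref{spec}\,(2), $PT$ is an isomorphism onto $\ker D$. Hence
\[
U=PT(T^*PT)^{-1/2}
\]
is a unitary map onto $\ker D$. Put $\Theta^t_b=Ue_b$.

Let $\varphi$ be a bounded function on $B$ with Lipschitz constant at most $\kappa/\lambda$. We fix $\kappa=\kappa(n,K)$ so small that $|d(\varphi\circ\pi)|_{Ng^t}\le\frac12$, and $|\varphi-\varphi(b)|\le|u|$ on each $U_b$. The function $e^\varphi$ acts on spinors, and it acts diagonally on $\ell^2(\BS)$. Put $\|X\|_\varphi=\|e^\varphi Xe^{-\varphi}\|$. This norm is submultiplicative, and $\|X^*\|_\varphi=\|X\|_{-\varphi}$. By Lemma~\ref{quasi} and the disjointness of the supports,
\[
\|T\|_{\pm\varphi}\le C,\qquad\|\tilde T-T\|_\varphi+\|D\tilde T\|_\varphi\le Ch .
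\]

On the circle $|z|=\frac32$ we have $\|(D-z)^{-1}\|\le\frac23$. The operator $e^\varphi De^{-\varphi}-D$ has norm at most $\frac12$. So a Neumann series gives $\|(D-z)^{-1}\|_\varphi\le1$. Integrating over this circle,
\[
P=-\frac1{2\pi\ii}\oint(D-z)^{-1}dz,\qquad(1-P)\tilde T=\frac1{2\pi\ii}\oint(D-z)^{-1}D\tilde T\,\frac{dz}z .
\]
Therefore $\|P\|_\varphi\le\frac32$ and $\|(1-P)T\|_\varphi\le Ch$. Since $T^*PT=1-T^*(1-P)T$, the binomial series gives $\|(T^*PT)^{-1/2}-1\|_\varphi\le Ch$. Thus $\|U-T\|_\varphi\le Ch$.

Apply this to $e_b$ with $\varphi=\min\{\kappa\lambda^{-1}d_B(b,\cdot),R\}$, and let $R\to\infty$. The smallness of $h$ that we used is the condition $t\ge t_0N$, after increasing $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(3)]
Put $\rho=\kappa\lambda^{-1}d_B(b,\pi(\cdot))$. By the bound on the volume of balls, $\|e^{-\rho}\|\le C$ for small $\lambda$.

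The norm $\|e^{-\rho}s\|$ also stays bounded as $t\to\infty$. Near $\pi^{-1}(b)$ this holds because $s$ is bounded. Away from $\pi^{-1}(b)$ it holds because $s$ is square integrable and the decay of $e^{-\rho}$ dominates the factor $\lambda^{-n}$ in $d\mu$. By part (2) and the Cauchy--Schwarz inequality,
\[
\|\Theta^t_b-\vartheta^t_b\|_{L^1}\to0,\qquad\int_M\langle s,\Theta^t_b-\vartheta^t_b\rangle\,d\mu\to0 .
\]
In the coordinates $(u,y)$, dominated convergence gives $\|S\phi_b\|\to\|\phi_b\|$, $\|S\phi_b\|_{L^1}\to\int|\phi_b|\,du$, and
\[
\int_M\langle s,S\phi_b\rangle\,d\mu\to\int_{\R^n}\bar\phi_b\,du\cdot\int_{\pi^{-1}(b)}\langle s,\delta_b\rangle\,dy .
\]
This proves the claim, with
\begin{equation}\label{cb}
c_b=\int_{\R^n}\bar\phi_b\,du\Big/\int_{\R^n}|\phi_b|\,du .
\end{equation}
A Gaussian integral does not vanish, so $c_b\ne0$. If $A$ is purely imaginary, as it is for Yoshida's families, then $\phi_b>0$ and $c_b=1$.
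\end{proof}

\section{The non-Hessian case}\label{sec:non}

\subsection{Approximately holomorphic sections}

\begin{proof}[Proof of Theorem~\ref{sharp}\,(1)]
We work in one chart at $b$. For a section $s$ of $L^{\otimes N}$, the norm $|Ds|$ is comparable to the norm of the one-form
\begin{equation}\label{oneform}
h^{-1}d_ys+\sum_j\Bigl(\sum_l\bar A^t_{jl}\partial_{u_l}s-2\pi\ii u_js\Bigr)dy_j .
\end{equation}

(a) Since \eqref{H} holds for $a_b$, there are functions $w_l$ on $T^n$ with $dw_l=\sum_j(\bar a_b-\av{\bar a_b})_{jl}\,dy_j$. Let $\eta$ be a cut-off function on $B$, supported in the given neighborhood and equal to $1$ near $b$. Put
\[
s=\eta\,\Bigl(\phi_b-h\sum_lw_l\,\partial_{u_l}\phi_b\Bigr).
\]
We have $\alpha_j\phi_b=0$ and $|A^t-a_b|\le Ch(1+|u|)$. So \eqref{oneform} is $O(he^{-c|u|^2})$. After normalization, $s$ has the required properties. The convergence follows by dominated convergence, as in the proof of Theorem~\ref{main}\,(3).

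(b) Let $U$ be a ball about $b$ in the chart, contained in $|x-x(b)|<1/(2N)$. Suppose that the estimate fails. Then there are $t_i\to\infty$ and unit sections $s_i$, compactly supported over $U$, with $\|D^{t_i}s_i\|\to0$. We show that \eqref{H} holds along $\pi^{-1}(b)$.

By \eqref{bk}, $\|\nabla s_i\|$ is bounded. Let $\sigma_i(u)$ be the zeroth Fourier coefficient of $s_i$. Since $|hu|\le\frac12$ on $U$, \eqref{fourier} gives
\[
\|s_i-\sigma_i\|\to0,\qquad\|\partial_u\sigma_i\|+\|\,|u|\sigma_i\|\le C .
\]
By Rellich's theorem, along a subsequence $s_i$ converges in $L^2(\R^n\times T^n)$ to a function $\sigma(u)\in H^1(\R^n)$ of norm $1$. Moreover $\partial_us_i\to\partial_u\sigma$ weakly, and $A^{t_i}\to a_b$ locally uniformly in $(u,y)$.

For $s=s_i$, the form \eqref{oneform} tends to $0$ in $L^2$. Apply $d_y$ in the sense of distributions. This kills the first term, and in the limit we obtain
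\[
\sum_l\bar{\mathcal C}_{jkl}(x(b),y)\,\partial_{u_l}\sigma(u)=0\qquad\text{for all }j,k .
\]
The functions $\partial_{u_l}\sigma$ are linearly independent over $\C$. Indeed, a relation among them would force the Fourier transform of $\sigma$ to be supported in a proper linear subspace. Hence $\mathcal C=0$ along $\pi^{-1}(b)$.
\end{proof}

\subsection{A family without spectral gap}

\begin{proof}[Proof of Theorem~\ref{sharp}\,(2)]
Let $M=T^2\times T^2$ be the quotient of $\R^2\times T^2$ by the integer translations in $x$. These lift to the standard line bundle by $(x,y,z)\mapsto(x+m,y,e^{2\pi\ii m\cdot y}z)$. For $N=1$ the only Bohr--Sommerfeld point is $x=0$. Take $Z^t=\ii t^{-1}G(y_1)$ with
\[
G=\begin{pmatrix}10&\sin2\pi y_1\\ \sin2\pi y_1&(2+\cos2\pi y_1)^{-2}\end{pmatrix}>0 .
\]

Consider spinors in the chart at $0$ that do not depend on $y_2$. The computation in Lemma~\ref{local}, with the zeroth order terms retained, gives $D=h^{-1}D_V+D_H$. Here $D_V$ is an odd, self-adjoint, elliptic operator on the $y_1$-circle. The operator $D_H$ is a combination of the $u_l$ and $\partial_{u_l}$ with coefficients depending on $y_1$. Neither depends on $h$. By \eqref{dbf},
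\[
D_V(w_1f_1+w_2f_2)=-w_1'+\sum_j\bigl(G_{j2}w_j'+\tfrac12G_{j2}'w_j\bigr)\,\theta^1\wedge\theta^2 .
\]
If this vanishes, then $w_1$ is constant and
\[
(G_{22}^{1/2}w_2)'=-\tfrac12w_1G_{12}'G_{22}^{-1/2}.
\]
Since $\int_0^1G_{12}'G_{22}^{-1/2}dy_1=\pi\ne0$, it follows that $w_1=0$. So the odd part of $\ker D_V$ is spanned by the single form $w^0=G_{22}^{-1/2}f_2$.

For a function $\phi(u)$ we have $D_V\phi=0$. The averages of $G_{12}G_{22}^{-1/2}$, $G_{22}^{1/2}$ and $G_{22}^{-1/2}$ are $0$, $1/\sqrt3$ and $2$. Hence
\[
\int_0^1\langle D_H\phi,w^0\rangle\,dy_1=-\ii\Bigl(\frac1{\sqrt3}\,\partial_{u_2}\phi+4\pi u_2\phi\Bigr).
\]
This vanishes for $\phi=k(u_1)e^{-2\sqrt3\pi u_2^2}$, with $k\in C_c^\infty(\R)$ arbitrary. For such $\phi$, the Fredholm alternative gives an even solution $\phi^1$ of $D_V\phi^1=-D_H\phi$, linear in $k$ and of Schwartz class in $u$. With a cut-off $\chi_0$ as before, the spinor $\psi=\chi_0(\phi+h\phi^1)$ satisfies
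\[
\|\psi\|\to\|\phi\|,\qquad\|D\psi\|=O(h).
\]
Let $k$ range over a subspace of any finite dimension $d$. By the min-max principle, $D^t$ has at least $d$ eigenvalues of size $O(t^{-1/2})$.
\end{proof}

In this example the index is $1$. So Theorem~\ref{main}\,(1) is false for adiabatic families in general, even for Yoshida's deformation of a fixed $J$ on a torus.

\end{document}
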